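\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\price}{\mathsf{price}}
\newcommand{\ms}{\mathsf{MinSet}}
\newcommand{\mc}{\mathsf{MinCut}}
\newcommand{\lp}{\mathsf{LP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sse}{\subseteq}

\title{A Short Analysis of Thrifty Algorithms\\ for Multistage Robust Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multistage $k$-robust set cover, an adversary narrows down the elements
to be covered over $T$ days, while the sets become more expensive. Gupta,
Nagarajan and Vazirani showed that a ``thrifty'' algorithm, which buys on
only two days, is an $O(\log m+\log n)$-approximation. We give a short
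proof of this theorem from first principles, with ratio $12H_n+\log_2 m$.
It uses one explicit adversary and one union bound, and needs neither
linear programming nor induction on the stages.

A fractional version of the adversary bound gives thrifty algorithms with
ratios $3$, $6$ and $14$ for multistage $k$-robust \emph{minimum cut},
\emph{Steiner tree} and \emph{Steiner forest}. This proves the conjecture
of the same authors that constant ratios are possible.
\end{abstract}

\section{Introduction}

This paper is about covering problems in which waiting brings both better
information and higher prices. Take a set system with $n$ elements and $m$
sets. On day $j$ we learn that the elements needing cover lie in some set
$A_j$ of size $k_j$, and we may buy sets at $\lambda_j$ times their
original cost. The sizes fall, the prices rise, and we want the total
payment to be small for the worst sequence $A_1,\dots,A_T$.

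An optimal strategy may have to use all the days. Nevertheless, Gupta,
Nagarajan and Vazirani~\cite{GNV} proved that two days are enough for an
$O(\log m+\log n)$-approximation. Their algorithm covers the expensive
elements greedily on day $0$, and covers the remaining candidates one by
one on the day that attains
\[
  K:=\min_{0\le j\le T}\lambda_jk_j .
\]
The difficulty is to bound the cost on day $0$. The proof in~\cite{GNV}
first merges days so that prices grow geometrically. It then defines a
reweighted future cost for every history of the optimal strategy, and
compares it with a residual covering LP by backward induction. Each step
of the induction invokes a two-stage lemma of Gupta, Nagarajan and
Ravi~\cite{GNR}, which is in turn proved by rounding a dual LP solution.

\smallskip\noindent
{\bf Our Results.}
We analyze the same algorithm, with a different constant in its threshold,
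using none of these steps. Call the \emph{price} of a set $X$ of elements
the least cost per element at which a single set covers part of $X$. This
is the rate that the greedy algorithm pays when $X$ remains to be covered.
All the stages are handled by one observation:
\begin{quote}
  An adversary who always keeps as many uncovered elements of $X$ as it
  can forces a payment of at least $\price(X)\cdot\min\{|X|,K\}$.
\end{quote}
This bounds the greedy rate when at most $K$ elements remain. When more
remain, we apply it to a uniform sample of $\lceil K\rceil$ of them. The
complete proof is Section~\ref{sec:sc}, which relies on no outside result.

The later sections are not needed for set cover. They show that the same
point of view also shortens and strengthens the other theorems
of~\cite{GNV}. For minimum cut, Steiner tree and Steiner forest, that
paper obtains the ratio $O(\min\{T,\log n,\log\lambda_T\})$ and
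conjectures that thrifty algorithms achieve $O(1)$. We obtain $3$, $6$ and
$14$ respectively. Here we use two classical tools: the
Lov\'asz--Cherkassky theorem and the primal--dual algorithm for Steiner
forest.

\smallskip\noindent
{\bf Related Work.}
Approximation algorithms for two-stage robust covering begin with
Dhamdhere et al.~\cite{DGRS}, and threshold rules appear in Golovin et
al.~\cite{GGR}. The $k$-robust model is due to Feige et al.~\cite{FJMM},
who proved an $O(\log m\log n)$ ratio and
$\Omega(\log n+\log m/\log\log m)$ hardness for two-stage set cover.
Khandekar et al.~\cite{KKMS} treated two-stage Steiner tree. Gupta,
Nagarajan and Ravi~\cite{GNR} obtained $O(\log m+\log n)$ for two-stage
set cover, and constants for the three graph problems. El Housni and
Goyal~\cite{EG} sharpened their set cover lemma and extended it to general
two-stage covering LPs. For the multistage theorem, the only earlier proof
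we know is that of~\cite{GNV}.

Several ingredients below come from earlier work. The threshold rules and
the choice of the second day are from~\cite{GNV,GNR}. The idea of sampling
a small witness from the expensive elements is from~\cite{GNR}; we sample
uniformly from what greedy has left uncovered, where they round a dual
solution. The harmonic sum is the usual analysis of greedy~\cite{Chv}. The
averaging in Lemma~\ref{lem:frac} is similar in spirit to the analysis of
boosted sampling~\cite{GPRS}.

\smallskip\noindent
{\bf Notation.}
We write $H_n=\sum_{i=1}^n1/i$, and $c(\phi)$ for the total cost of a
collection $\phi$. Throughout, $j^*$ is a day with
$\lambda_{j^*}k_{j^*}=K$. All input numbers are rational.

\section{Multistage Robust Set Cover}\label{sec:sc}

An instance has a universe $U$ of $n$ elements, a family $\F$ of $m$ sets
covering $U$, costs $c:\F\to\mathbb{R}_{\ge0}$, integers
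$n=k_0\ge k_1\ge\dots\ge k_T$, and inflation factors
$1=\lambda_0\le\lambda_1\le\dots\le\lambda_T$. On day $j=0,\dots,T$ a set
$A_j\sse U$ of size $k_j$ is revealed, and the elements of
$A_0\cap\dots\cap A_j$ are called \emph{active}. A \emph{strategy} then
buys a collection $\phi_j\sse\F$, depending only on $A_0,\dots,A_j$, and
pays $\lambda_jc(\phi_j)$. Its purchases must together cover every element
that is active on day $T$. The cost of a strategy is its largest total
payment over all sequences, and $\opt$ is the least cost of a strategy. If
$k_T=0$ there is nothing to cover, so we assume $k_T\ge1$. In particular
$K\ge1$.

\begin{theorem}[{\cite[Theorem 2.1]{GNV}}, with explicit constants]
\label{thm:sc}
$T$-stage $k$-robust set cover has a deterministic polynomial-time
$(12H_n+\log_2m)$-approximation algorithm that buys sets only on days $0$
and $j^*$.
\end{theorem}

Let $\ms(v)$ be a cheapest set containing $v$. For nonempty $X\sse U$, put
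\[
  \price(X):=\min_{S\in\F:\ S\cap X\ne\emptyset}\ \frac{c(S)}{|S\cap X|}.
\]
The greedy algorithm repeatedly buys a set attaining $\price(R)$, where
$R$ is the set of elements it has yet to cover. Given a threshold
$\tau\ge0$, define the \emph{net} $N:=\{v\in U: c(\ms(v))>\tau\}$ and use
the following strategy.
\begin{quote}
  Day $0$: buy a greedy cover $\phi_0$ of $N$.

  Day $j^*$: buy $\ms(v)$ for every $v\in A_{j^*}\setminus N$.
\end{quote}
If $j^*=0$, both steps take place on day $0$. The strategy covers all of
$A_{j^*}$, so it is feasible.

\begin{claim}\label{cl:late}
The second step costs at most $K\tau$.
\end{claim}
\begin{proof}
It buys at most $k_{j^*}$ sets and pays at most $\lambda_{j^*}\tau$ for each.
\end{proof}

\begin{lemma}\label{lem:price}
If $\tau=(\opt/K)\log_2m$, then $\price(R)\le12\,\opt/|R|$ for every
nonempty $R\sse N$.
\end{lemma}

Let us first see that these two statements give the theorem.

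\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Take $\tau$ as in Lemma~\ref{lem:price}, and split the cost of each greedy
set equally among the elements of $N$ that it newly covers. The $i$-th
last element of $N$ to be covered is covered when $|R|\ge i$, so it is
charged at most $12\,\opt/i$. Hence
\[
  c(\phi_0)+K\tau\ \le\ (12H_n+\log_2m)\,\opt .
\]
The algorithm does not know $\opt$. It tries every threshold in
$\{0\}\cup\{c(\ms(v)):v\in U\}$ and keeps the one that minimizes
$c(\phi_0)+K\tau$, which bounds its cost by Claim~\ref{cl:late}. Rounding
the ideal threshold down to the nearest candidate does not change $N$, so
nothing is lost.
\end{proof}

To prove Lemma~\ref{lem:price} we need a lower bound on $\opt$. This is
the only place where we look at the optimal strategy.

\begin{lemma}\label{lem:adv}
For every nonempty $X\sse U$, we have
$\opt\ge\price(X)\cdot\min\{|X|,K\}$.
\end{lemma}
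\begin{proof}
Play against an optimal strategy. At any moment, call an element of $X$
\emph{live} if it is active and not yet covered. On each day $j\ge1$, if
there are at most $k_j$ live elements, reveal a set $A_j$ containing all
of them. Otherwise let $A_j$ consist of $k_j$ live elements, and drop the
others.

Let $j$ be the last day on which a live element is dropped, or $j=0$ if
there is no such day. Let $L$ be the set of live elements just after $A_j$
is revealed. Then $|L|=k_j$ if $j\ge1$, and $L=X$ if $j=0$. In both cases
$\lambda_j|L|\ge\min\{|X|,K\}$. Each element of $L$ now stays active for
as long as it is uncovered, so the sets bought on days $j,\dots,T$ must
cover $L$. For each such set $S$ the strategy pays at least
$\lambda_jc(S)\ge\lambda_j\,\price(X)\,|S\cap L|$. In total it pays at
least $\lambda_j\,\price(X)\,|L|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
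Every set meeting $R$ costs more than $\tau\ge0$, so Lemma~\ref{lem:adv}
gives $\opt>0$. If $|R|\le K$, the same lemma gives
$\price(R)\le\opt/|R|$. So let $|R|>K$, and suppose that
$\price(R)>12\,\opt/|R|$. Let $X$ be a uniformly random subset of $R$ of
size $k:=\lceil K\rceil\le2K$.

Fix a set $S$ meeting $R$, and put $t:=\lceil Kc(S)/\opt\rceil$. Since
$c(S)>\tau$, we have $t>\log_2m$. Our assumption on $\price(R)$ gives
\[
  \frac{k\,|S\cap R|}{|R|}\ \le\ \frac{2K\,c(S)}{12\,\opt}\ \le\ \frac t6 .
\]
Any $t$ given elements of $R$ all lie in $X$ with probability at most
$(k/|R|)^t$. Using $\binom at\le(\mathrm{e}a/t)^t$, we get
\[
  \Pr\big[\,|S\cap X|\ge t\,\big]
  \ \le\ \binom{|S\cap R|}{t}\Big(\frac{k}{|R|}\Big)^t
  \ \le\ \Big(\frac{\mathrm{e}}6\Big)^t\ \le\ 2^{-t}\ <\ \frac1m .
\]
By a union bound, some choice of $X$ has $|S\cap X|<Kc(S)/\opt$ for every
set $S$ meeting $R$. Then $\price(X)>\opt/K$ and $|X|\ge K$, which
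contradicts Lemma~\ref{lem:adv}.
\end{proof}

This completes the proof of Theorem~\ref{thm:sc}.

\section{Multistage Robust Minimum Cut}\label{sec:cut}

In the remaining problems, strategies buy edges of an undirected graph
with costs $c\ge0$, and $U$ is a set of \emph{demands}. The days, $K$ and
$\opt$ are defined as before. In minimum cut, the demands are the vertices
other than a root $\rho$. Deleting the edges bought must separate $\rho$
from all demands active on day $T$.

\begin{theorem}\label{thm:cut}
$T$-stage $k$-robust minimum cut has a thrifty $3$-approximation algorithm.
\end{theorem}

Let $\mc(X)$ be the least cost of separating $X$ from $\rho$. Put
$\tau:=2\,\opt/K$ and $N:=\{v\in U:\mc(v)>\tau\}$.
\begin{quote}
  Day $0$: buy a minimum cut separating $N$ from $\rho$.

  Day $j^*$: buy a minimum $v$--$\rho$ cut for every
  $v\in A_{j^*}\setminus N$.
\end{quote}
As in Section~\ref{sec:sc}, we avoid knowing $\opt$ by trying $0$ and all
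values $\mc(v)$ as thresholds. The second step costs at most
$K\tau=2\,\opt$, so the theorem follows from the next lemma.

\begin{lemma}\label{lem:cut}
$\mc(N)\le\opt$.
\end{lemma}

We first give a fractional counterpart of Lemma~\ref{lem:adv}, which
serves all three graph problems. Suppose that each demand $v$ has a family
$\mathcal{B}_v$ of edge sets, each of which must be hit by any solution
satisfying $v$. For minimum cut these are the $v$--$\rho$ paths. For
$X\sse U$, define
\[
  \lp(X):=\min\Big\{c\cdot x\ :\ x\ge0,\ \ \sum_{e\in B}x_e\ge1
  \text{ for all }v\in X,\ B\in\mathcal{B}_v\Big\}.
\]

\begin{lemma}\label{lem:frac}
For every $X\sse U$, we have $\lp(X)\le\max\{1,|X|/K\}\cdot\opt$. In
particular, if $\lp(X)>|X|\,\opt/K$ then $\lp(X)\le\opt$.
\end{lemma}
\begin{proof}
Assume $X\ne\emptyset$ and put $M:=\min\{|X|,K\}$. List $X$ in uniformly
random order, followed by $U\setminus X$ in a fixed order. Let $A_j$
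consist of the first $k_j$ demands, and let $\phi_j$ be what an optimal
strategy buys on day $j$. The first demand $z$ of the list stays active to
the end. Conditioned on $A_0,\dots,A_j$, the set $\phi_j$ is determined,
while $z$ is uniform on $A_j\cap X$. This set has size
$\min\{k_j,|X|\}\ge M/\lambda_j$. Hence for $v\in X$ and
$B\in\mathcal{B}_v$,
\[
  \frac1{|X|}=\Pr[z=v]
  \le\sum_{e\in B}\sum_{j=0}^T\Pr[z=v,\ e\in\phi_j]
  \le\sum_{e\in B}\sum_{j=0}^T\frac{\lambda_j}{M}\Pr[e\in\phi_j].
\]
So $x_e:=\frac{|X|}{M}\sum_j\lambda_j\Pr[e\in\phi_j]$ is feasible. Its
cost is $|X|/M$ times the expected payment of the strategy, and that
payment is at most $\opt$.
\end{proof}

We also use the Lov\'asz--Cherkassky theorem. The fractional form below
follows from the usual Eulerian form by scaling the capacities to even
integers.

\begin{theorem}[\cite{Lov,Che}]\label{thm:lc}
Let $Z$ be a set of at least two vertices in an undirected graph with edge
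capacities. There is a flow on paths joining distinct vertices of $Z$,
jointly respecting the capacities, such that for every $z\in Z$ the total
flow on paths ending at $z$ equals the minimum capacity of a cut
separating $z$ from $Z\setminus\{z\}$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Assume $\mc(N)>0$, and let $X\sse N$ be inclusion-minimal with
$\mc(X)=\mc(N)$. Apply Theorem~\ref{thm:lc} to $Z=X\cup\{\rho\}$ with
capacities $c$. For $u\in X$, let $a_u$ be the flow between $u$ and
$\rho$, and let $b_u$ be the flow between $u$ and $X\setminus\{u\}$. Then
$\sum_{u}a_u=\mc(X)$ and $a_u+b_u\ge\mc(u)>\tau$.

Consider a cut separating $X\setminus\{u\}$ from $\rho$. Depending on
which side contains $u$, it also separates $u$ from $\rho$ or from
$X\setminus\{u\}$. Its cost is therefore at least
$\sum_{v\ne u}a_v+\min\{a_u,b_u\}$. Minimality of $X$ forces $a_u>b_u$,
and so $a_u>\tau/2$. By max-flow min-cut,
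$\lp(X)=\mc(X)>|X|\tau/2=|X|\,\opt/K$. Lemma~\ref{lem:frac} now gives
$\mc(N)=\lp(X)\le\opt$.
\end{proof}

\section{Multistage Robust Steiner Tree}\label{sec:tree}

Here $U$ is the vertex set of a connected graph with shortest-path
distances $d$. The vertices active on day $T$ must be connected to each
other. We assume $k_T\ge2$, since otherwise nothing need be bought.

\begin{theorem}\label{thm:tree}
$T$-stage $k$-robust Steiner tree has a thrifty $6$-approximation algorithm.
\end{theorem}

Put $\tau:=4\,\opt/K$. Scanning the vertices in a fixed order, choose a
maximal set $N$ whose pairwise distances exceed $\tau$.
\begin{quote}
  Day $0$: buy a tree $\phi_0$ connecting $N$, using Theorem~\ref{thm:gw}
  below.

  Day $j^*$: buy a shortest path to $N$ from every $v\in A_{j^*}$.
\end{quote}
The thresholds to try are now $0$ and the pairwise distances. By
maximality of $N$, the second step costs at most $K\tau=4\,\opt$. It
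remains to bound the first step.

\begin{lemma}\label{lem:tree}
$c(\phi_0)\le2\,\opt$.
\end{lemma}

For a set $X$ of vertex pairs, let $\lp(X)$ be the cut relaxation: the
family $\mathcal{B}_v$ of a pair $v$ consists of the cuts separating its
endpoints. We need two standard facts about it.

\begin{theorem}[\cite{AKR,GW}]\label{thm:gw}
A forest that connects each pair in $X$ and costs at most $2\,\lp(X)$ can
be found in polynomial time.
\end{theorem}

\begin{fact}[Ball packing]\label{fact:balls}
Let $W$ be a nonempty set of vertices whose pairwise distances exceed
$\tau$. Suppose that each $w\in W$ belongs to a pair $\{w,w'\}\in X$ with
$d(w,w')>\tau$. Then $\lp(X)>|W|\tau/2$.
\end{fact}
\begin{proof}
Choose $r>\tau/2$ such that all these distances exceed $2r$. For $w\in W$
and $0\le s\le r$, a feasible $x$ has weight at least $1$ on the edges
leaving the ball of radius $s$ about $w$. Integrate over $s$ and sum over
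$w$. With edges viewed as segments, the balls of radius $r$ are disjoint,
so $x_e$ receives a coefficient of at most $c_e$. Thus $c\cdot x\ge|W|r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Assume $|N|\ge2$. The tree is obtained by fixing $\rho\in N$ and
connecting the pairs $X=\{\{\rho,v\}:v\in N\setminus\{\rho\}\}$. Restrict
an optimal strategy to sequences in which every $A_j$ contains $\rho$.
This gives a strategy of cost at most $\opt$ for the demands $\{\rho,v\}$,
$v\ne\rho$, with size bounds $k_j-1\ge k_j/2$. So Lemma~\ref{lem:frac}
yields $\lp(X)\le\max\{1,2|X|/K\}\cdot\opt$. Fact~\ref{fact:balls} with
$W=N\setminus\{\rho\}$ gives $\lp(X)>|X|\tau/2=2|X|\,\opt/K$. Hence
$\lp(X)\le\opt$, and Theorem~\ref{thm:gw} finishes the proof.
\end{proof}

\section{Multistage Robust Steiner Forest}\label{sec:forest}

Finally, let $U$ be a set of vertex pairs in a connected graph. Each pair
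active on day $T$ must be connected.

\begin{theorem}\label{thm:forest}
$T$-stage $k$-robust Steiner forest has a thrifty $14$-approximation
algorithm.
\end{theorem}

We cluster the endpoints and take a maximal forest on the clusters. A
similar auxiliary graph appears in the analysis of~\cite{GNV}. Put
$\tau:=4\,\opt/K$, and call a pair $\{s,t\}\in U$ \emph{long} if
$d(s,t)>\tau$. Scanning in a fixed order, choose a maximal set $W$ of
endpoints of long pairs whose pairwise distances exceed $\tau$. Map each
endpoint $v$ of a long pair to a nearest vertex $\pi(v)\in W$, so that
$d(v,\pi(v))\le\tau$. Form a multigraph on $W$ with an edge $\pi(s)\pi(t)$
for each long pair $\{s,t\}$. Let $F$ be the set of pairs corresponding to
a maximal forest of this multigraph.
\begin{quote}
  Day $0$: connect the pairs in $F$ using Theorem~\ref{thm:gw}, and join
  each of their endpoints $v$ to $\pi(v)$ by a shortest path. Call these
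  edges $\phi_0$.

  Day $j^*$: for each long pair $\{s,t\}\in A_{j^*}$, buy shortest paths
  from $s$ to $\pi(s)$ and from $t$ to $\pi(t)$. Connect every other pair
  in $A_{j^*}$ by a shortest path.
\end{quote}
By maximality of the forest, $\phi_0$ connects $\pi(s)$ to $\pi(t)$ for
every long pair, so the strategy is feasible. The second step costs at
most $2K\tau=8\,\opt$. We try the same thresholds as in
Section~\ref{sec:tree}, now minimizing $c(\phi_0)+2K\tau$. The theorem
then follows from our last lemma.

\begin{lemma}
$c(\phi_0)\le6\,\opt$.
\end{lemma}
\begin{proof}
Assume $W\ne\emptyset$. Let $X$ consist of $F$ together with one long pair
containing $w$, for each $w\in W$. Since $|F|<|W|$, we have $|X|<2|W|$.
Fact~\ref{fact:balls} gives
\[
  \lp(X)\ >\ |W|\tau/2\ \ge\ |X|\,\opt/K .
\]
By Lemma~\ref{lem:frac}, $\lp(X)\le\opt$, and hence also
$|W|\tau\le2\,\opt$. Therefore
\[
  c(\phi_0)\ \le\ 2\,\lp(F)+2|F|\tau\ \le\ 2\,\lp(X)+2|W|\tau\ \le\ 6\,\opt .
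  \qedhere
\]
\end{proof}

\end{document}
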